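\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hpsi}{\widehat\psi}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\II}{\mathcal I}
\newcommand{\sg}{\mathsf g}
\newcommand{\sk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title{Existence and nonexistence of weak solutions to a time-fractional
dilute polymer model with general drag}
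\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-fractional Navier--Stokes--Fokker--Planck system for FENE-type dumbbells, for which Fritz, S\"uli and Wohlmuth constructed weak solutions when the drag is corotational, the order $\alpha$ lies in $(\frac12,1)$ and the initial density is regular. We prove global existence of large-data weak solutions for every $\alpha\in(0,1)$. For corotational drag we need only a finite-energy initial velocity and a nonnegative density with bounded marginal. For general, noncorotational, drag we need a continuous initial velocity and some extra integrability of the density. Continuity cannot be weakened to finite energy: in three dimensions and for $\alpha\le\frac12$, a generic finite-energy velocity admits no Leray--Hopf solution on any time interval. This range is sharp, since for $\alpha>\frac12$ and under an explicit diluteness condition every finite-energy velocity admits a global one.
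\end{abstract}

\noindent\textbf{Key words.} Weak solutions; Navier--Stokes--Fokker--Planck system; FENE dumbbell model; noncorotational drag; Riemann--Liouville derivative; nonexistence

\smallskip\noindent\textbf{MSC codes.} 35Q30, 35Q84, 35R11, 35A01, 82D60

\section{Introduction}

The subject of this paper is the solvability of a kinetic model for a dilute solution of finitely extensible nonlinear elastic (FENE) dumbbells whose motion is interrupted by waiting times with a power-law distribution. The waiting times put a Riemann--Liouville derivative of order $1-\alpha$ on the density in every drift and diffusion term of the Fokker--Planck equation. The polymeric stress, on the other hand, is computed from the density itself. We ask for which orders $\alpha$ and which initial data this system has weak solutions, particularly when the flow is allowed to stretch the dumbbells.

In the classical case $\alpha=1$, global weak solutions were constructed by Lions and Masmoudi \cite{LM} for corotational drag. For general drag they were constructed by Barrett and S\"uli \cite{BS} with center-of-mass diffusion, and by Masmoudi \cite{Mas} without it. The last two results rest on a cancellation between the work of the stress and the production of relative entropy.

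The linear time-fractional Fokker--Planck equation with a prescribed bounded or smooth force is treated for all $\alpha\in(0,1)$ in \cite{Fritz,MMAK}. The coupled system was derived by Fritz, S\"uli and Wohlmuth \cite{FSW} and simulated, for Hookean springs, in \cite{BSW}. The main theorem of \cite{FSW} gives weak solutions for corotational drag, $\alpha\in(\frac12,1)$, and initial densities with more than $1+d/2$ spatial derivatives. General drag is left there as an open problem. In \cite{FSW2} the same authors obtain large-data weak solutions with general drag for a class of nonlocal-in-time kinetic models, from an energy estimate involving a relative entropy. (Our description of \cite{FSW2} rests on its abstract, and we use none of its results.) For the system of \cite{FSW} the classical cancellation is not available: entropy is produced by the stress of $\partial_t^{1-\alpha}\psi$, whereas the fluid feels the stress of $\psi$.

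The natural conjecture is that weak solutions nevertheless exist for all $\alpha$ and all finite-energy velocities. We prove this for corotational drag, with no regularity or entropy assumption on the density. For general drag we prove global existence for all $\alpha\in(0,1)$ and arbitrarily large continuous velocities (Theorem~\ref{thm:ex}). We then show that the conjecture is \emph{false} for general drag when $d=3$ and $\alpha\le\frac12$ (Theorem~\ref{thm:non}). For $\alpha>\frac12$ we prove it under a diluteness condition on the parameters. We do not know whether that condition can be removed.

The existence proof measures $\partial_t^{1-\alpha}\psi$ against the singular solution $t^{\alpha-1}M/\Gamma(\alpha)$, where $M$ is the Maxwellian. This combines the general relative entropy principle \cite{MMP} with convexity inequalities for fractional derivatives \cite{Zacher}. We implement it by convolution quadrature \cite{Lubich} and a retarded velocity as in \cite{CKN}. From \cite{BS} we take the bound on the marginal and the control of the stress by the Fisher information. The missing cancellation is replaced by a Volterra inequality for positive times and by a separate analysis of the initial layer. The nonexistence proof uses the stretching of polymers by rapidly oscillating flows, an effect well known for random flows \cite{BFL,BT}, which we quantify with homogenization correctors \cite{BLP}.

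Section~\ref{sec:model} states the model and Section~\ref{sec:prelim} collects facts about fractional kernels and the Stokes semigroup. In Section~\ref{sec:rev} we change the unknown and estimate the stress. Existence is proved in Section~\ref{sec:ex} and nonexistence in Section~\ref{sec:non}.

\section{The time-fractional FENE-type system}\label{sec:model}

Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be the flow domain and let $D=\{q\in\R^d:|q|^2<b\}$. Put $g_\sigma(t)=t^{\sigma-1}/\Gamma(\sigma)$ and $\partial_t^{1-\alpha}\psi=\partial_t(g_\alpha*\psi)$. The nondimensional system derived in \cite{FSW} is
\begin{equation}\label{eq:sys}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\mathsf p=\dv\tau(\psi),\qquad \dv u=0,\\
&\partial_t\psi+u\cdot\nabla_x\phi+\dv_q(\kappa(u)q\,\phi)
=\eps\Delta_x\phi+\tfrac1{2\lambda}\dv_q(\nabla_q\phi+U'q\,\phi),\\
&\phi=\partial_t^{1-\alpha}\psi,\qquad
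\tau(\psi)=\gamma\int_D(U'q\otimes q-\mathrm{Id})\,\psi\dd q .
\end{aligned}
\end{equation}
Here $U$ is the spring potential and $U'=U'(\frac12|q|^2)$. The drag is \emph{general} if $\kappa(u)=\nabla u=(\partial_ju_i)_{ij}$, and \emph{corotational} if $\kappa(u)=\frac12(\nabla u-\nabla u^{\mathrm T})$. We impose $u=0$ on $\partial\Omega$, no-flux conditions for $\phi$ on $\partial(\Omega\times D)$, and the initial values $u^0,\psi^0$.

The Maxwellian $M$ is the probability density on $D$ proportional to $e^{-U(|q|^2/2)}$, so that $\nabla_qM=-U'qM$. With $\delta(q)=\operatorname{dist}(q,\partial D)$, we assume throughout that $U\in C^1([0,b/2))$ and
\begin{equation}\label{eq:U}
0\le U'\le C/\delta,\qquad M\asymp\delta^\theta\quad\text{for some }\theta>1 .
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants. The FENE potential $U(s)=-\frac b2\log(1-2s/b)$ with $b>2$ satisfies \eqref{eq:U} with $\theta=b/2$.

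\section{Mathematical preliminaries}\label{sec:prelim}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_t$ for the norm of $L^2((0,t)\times\Omega)$. Let $\mathcal D$ be the space of smooth, compactly supported, divergence-free fields on $\Omega$. Its closures in $L^2$, $H^1$ and $L^\infty$ are denoted by $\HH$, $\VV$ and $\mathcal C$.

\subsection{Riemann--Liouville kernels}

Put $g=g_\alpha$ and $k=g_{1-\alpha}$. Since $k*g=1$,
\[
(\K y)(t)=\int_0^tk(t-s)g(s)y(s)\dd s
\]
is an average of the past values of $y$. To discretize $\K$, let $h=T/n$ and $t_j=(j+1)h$ for $-1\le j<n$. A sequence $(y_j)_{0\le j<n}$ is identified with the function equal to $y_j$ on $(t_{j-1},t_j]$. For $\sigma>0$ let
\[
\sg_j^\sigma=\frac{\Gamma(j+\sigma)}{\Gamma(\sigma)\,j!}\asymp(j+1)^{\sigma-1},\qquad
\sum_{j\ge0}\sg_j^\sigma z^j=(1-z)^{-\sigma},
\]
so that $\sg^\sigma*\sg^{\sigma'}=\sg^{\sigma+\sigma'}$. Write $\sg_j=\sg_j^\alpha$ and $\sk_j=\sg_j^{1-\alpha}$, and note that $\sk_j$ decreases. Given a sequence $y$ and an initial value $y^0$, define $(\K_hy)_{-1}=\bar y_0=y^0$ and
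\[
(\K_hy)_j=\sum_{l=0}^j\sk_{j-l}\sg_ly_l\quad(j\ge0),\qquad
\bar y_j=\frac1{\sg_j}\sum_{l=1}^j(\sk_{l-1}-\sk_l)\sg_{j-l}y_{j-l}\quad(j\ge1).
\]
Comparing generating functions gives, for $j\ge0$,
\begin{equation}\label{eq:id}
\sg_j(y_j-\bar y_j)=(\K_hy)_j-(\K_hy)_{j-1},\qquad
\sg_jy_j=\sg_jy^0+\sum_{l=0}^j\sg_{j-l}\sg_l(y_l-\bar y_l).
\end{equation}
As $\K_h1=1$, both $(\K_hy)_j$ and $\bar y_j$ are convex combinations. Part (ii) of the next lemma is a case of Hardy's inequality for Hausdorff means \cite{Hardy}.

\begin{lemma}\label{lem:K}
Let $y$ take values in a Hilbert space, and let $N<n$.
\begin{enumerate}
\item[(i)] If $0<\beta<\min\{\alpha,1-\alpha\}$, then
\[
\sum_{j\le N}h|(\K_hy)_j|^2\le C\sum_{j\le N}h\,t_j^{\alpha+\beta-1}|y_j|^2,\qquad
\int_0^t|\K y|^2\le Ct^{1-\alpha-\beta}\int_0^ts^{\alpha+\beta-1}|y|^2\dd s .
\]
\item[(ii)] If $\alpha>\frac12$, then $\sum_{j\le N}|(\K_hy)_j|^2\le c_\alpha^2\sum_{j\le N}|y_j|^2$, where
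$c_\alpha=\dfrac{\Gamma(\alpha-\frac12)}{\sqrt\pi\,\Gamma(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(\sg_l)^2\asymp\sg_l^{\alpha-\beta}\sg_l^{\alpha+\beta}$ and $\sk*\sg^{\alpha-\beta}=\sg^{1-\beta}$, the Cauchy--Schwarz inequality gives
$|(\K_hy)_j|^2\le C\sg_j^{1-\beta}\sum_{l\le j}\sk_{j-l}\sg_l^{\alpha+\beta}|y_l|^2$.
Sum over $j$ and use $\sg_j^{1-\beta}\sk_{j-l}\le C(j-l+1)^{-\alpha-\beta}$. The same argument with $g_\sigma$ in place of $\sg^\sigma$ proves the second bound.

(ii) We have $\sk_{j-l}\sg_l=\int_0^1\binom jls^l(1-s)^{j-l}k(1-s)g(s)\dd s$. The matrix $\binom jls^l(1-s)^{j-l}$ has row sums $1$ and column sums $1/s$, hence norm at most $s^{-1/2}$. Finally, $\int_0^1s^{-1/2}k(1-s)g(s)\dd s=c_\alpha$.
\end{proof}

\subsection{The Stokes semigroup}\label{sec:stokes}

Let $A$ be the Stokes operator and $\mathbb P$ the Helmholtz projection. Suppose that $\Omega$ is bounded with smooth boundary. Then $\mathcal C$ consists of all continuous divergence-free fields vanishing on $\partial\Omega$, and $e^{-tA}$ is a strongly continuous semigroup on $\mathcal C$ \cite{AG}. For $1<p<\infty$ the operators $\nabla e^{-tA}$ and $e^{-tA}\mathbb P\dv$ have norm $O(t^{-1/2})$ on $L^p$ \cite{Giga}. By the Gagliardo--Nirenberg inequality, if $d<p<\infty$, then $e^{-tA}\mathbb P\dv$ maps $L^p$ into $\mathcal C$ and
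\begin{equation}\label{eq:stokes}
\|e^{-tA}\mathbb P\dv F\|_{L^\infty}\le Ct^{-\frac12-\frac d{2p}}\|F\|_{L^p}.
\end{equation}

\section{Model revisited}\label{sec:rev}

If $\psi$ is constant in time, then $\phi=g(t)\psi$. We factor out this singularity and use the unknown $f$ defined by
\[
\phi=g(t)Mf,\qquad\text{that is,}\qquad \psi=M\hpsi,\quad\hpsi=\K f .
\]
Let $L^m_M$ and $H^1_M$ be the Lebesgue and Sobolev spaces with weight $M$, and let $\ip f\zeta=\int_{\Omega\times D}Mf\zeta$. The Fokker--Planck equation becomes $\partial_t\ip\hpsi\zeta+g\,a(u;f,\zeta)=0$, where
\[
a(v;f,\zeta)=\ip{\eps\nabla_xf-vf}{\nabla_x\zeta}+\ip{\tfrac1{2\lambda}\nabla_qf-\kappa(v)q\,f}{\nabla_q\zeta}.
\]
We use the moments
\[
\rho(f)=\int_DMf\dd q,\qquad \Sigma(f)=\int_DMU'f\dd q,\qquad
S(f)=\int_DM(U'q\otimes q-\mathrm{Id})f\dd q .
\]
Thus $\tau(\psi)=\gamma S(\hpsi)$, and $|S(f)|\le C(\rho(f)+\Sigma(f))$ for $f\ge0$. The local Fisher information is $\II_q(f)=\int_DM|\nabla_qf|^2/f\dd q$, and we put $I_q(f)=\int_\Omega\II_q(f)\dd x$. We define $\II_x$ and $I_x$ likewise, and $I=I_x+I_q$.

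\subsection{Maxwellian-weighted estimates}

Since $\theta>1$, we have Hardy's inequality \cite{Kufner}
\begin{equation}\label{eq:hardy}
\|z/\delta\|_{L^2_M(D)}\le C\|z\|_{H^1_M(D)}.
\end{equation}
With Rellich's theorem it shows that $H^1_M(\Omega\times D)$ embeds compactly in $L^2_M(\Omega\times D)$. If $f/\delta$ and $\nabla_qf$ lie in $L^1_M(D)$, we may integrate by parts with a cut-off near $\partial D$ to get
\begin{equation}\label{eq:S}
S(f)=\int_DM\nabla_qf\otimes q\dd q .
\end{equation}

\begin{lemma}\label{lem:M}
Let $f\ge0$ be a function on $D$ with $\rho(f)\le R$. With constants independent of $f$:
\begin{enumerate}
\item[(i)] $|S(f)|^2\le bR\,\II_q(f)$ and $\Sigma(f)^2\le C(1+\II_q(f))$.
\item[(ii)] For each $\vartheta\in(0,1)$ there is $r>1$ such that $\rho(f^r)\le C(1+\II_q(f))^\vartheta$.
\item[(iii)] If $m>1+\frac d{\theta+1}$ and $p=(m-1)(\theta+1)$, then $p>d$ and $\Sigma(f)^p\le C(1+\rho(f^m))$.
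\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:S}, from \eqref{eq:hardy} with $z=\sqrt f$, and from the Cauchy--Schwarz inequality.

(ii) By \eqref{eq:hardy}, $z\in H^1_M(D)$ implies $\delta^{\theta/2}z\in H^1(D)\subset L^4(D)$. H\"older's inequality between $\int\delta^{\theta-2}z^2$ and $\int\delta^{2\theta}z^4$ then gives $H^1_M(D)\subset L^{m_*}_M(D)$ with $m_*=2+\frac4{\theta+2}$. Apply this to $\sqrt f$ and interpolate with $\rho(f)\le R$.

(iii) The conjugate exponent satisfies $m'<\theta+1$. Splitting $D$ at $\delta=\delta_0\le1$ gives
$\Sigma(f)\le C\delta_0^{-1}+C\|f\|_{L^m_M}\delta_0^{(\theta+1)/m'-1}$.
Take $\delta_0=(1+\|f\|_{L^m_M})^{-m'/(\theta+1)}$.
\end{proof}

\section{Existence of weak solutions}\label{sec:ex}

Put $\hpsi^0=\psi^0/M$ and $R=\|\rho(\hpsi^0)\|_{L^\infty(\Omega)}$.

\begin{definition}\label{def}
A pair $(u,f)$, with $\hpsi=\K f$, is a \emph{weak solution} of \eqref{eq:sys} on $(0,T)$ if the following hold.
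\begin{enumerate}
\item[(i)] $u\in C_w([0,T];\HH)\cap L^2(0,T;\VV)$ and $\Sigma(\hpsi)\in L^2((0,T)\times\Omega)$.
\item[(ii)] $f\ge0$ and $\rho(f)\le R$ a.e., and $\int_0^Tt^{\alpha+\beta-1}I(f)\dd t<\infty$ for some $\beta\in(0,\alpha)$.
\item[(iii)] For all $w\in\VV$, all $\zeta\in C^\infty(\overline{\Omega\times D})$ and a.e.\ $t$,
\begin{gather}
(u(t),w)+\int_0^t\big[((u\cdot\nabla)u,w)+(\nu\nabla u+\gamma S(\hpsi),\nabla w)\big]\dd s=(u^0,w),\label{eq:NS}\\
\ip{\hpsi(t)}\zeta+\int_0^tg\,a(u;f,\zeta)\dd s=\ip{\hpsi^0}\zeta.\label{eq:FP}
\end{gather}
\end{enumerate}
It is a \emph{Leray--Hopf solution} if, for all $t$ in some interval $[0,t_*]$ with $t_*>0$,
\begin{equation}\label{eq:EI}
\tfrac12\|u(t)\|^2+\nu\|\nabla u\|_t^2\le\tfrac12\|u^0\|^2-\gamma\int_0^t(S(\hpsi),\nabla u)\dd s .
\end{equation}
\end{definition}

The time integral in \eqref{eq:FP} converges. Indeed, for $v\in\VV$ the drag term is
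\begin{equation}\label{eq:parts}
\ip{\kappa(v)q\,f}{\nabla_q\zeta}=-(v,\dv F),\qquad |\nabla_xF|\le C(1+\II_x(f)^{1/2}),
\end{equation}
where $F$ is $\int_DMf\,\nabla_q\zeta\otimes q\dd q$ or its antisymmetric part. Hence $|a(v;f,\zeta)|\le C(1+\|v\|)(1+I(f)^{1/2})$, and
\begin{equation}\label{eq:near0}
\int_0^tg\,(1+I(f)^{1/2})\dd s\le Ct^{(\alpha-\beta)/2}\Big(\int_0^Ts^{\alpha+\beta-1}(1+I(f))\dd s\Big)^{1/2}.
\end{equation}
The class used in \cite{FSW} requires $\phi$ to be square integrable in time. It cannot be used for $\alpha\le\frac12$, because the total mass of $\phi$ is a positive multiple of $g(t)$.

\begin{assumption}\label{ass}
The domain $\Omega$ is bounded and Lipschitz, \eqref{eq:U} holds, $\alpha\in(0,1)$, and $\nu,\gamma,\lambda,\eps,T>0$. The data satisfy $u^0\in\HH$, $\psi^0\ge0$ and $R<\infty$.
\end{assumption}

\begin{theorem}\label{thm:ex}
Let Assumption~\ref{ass} hold, together with one of the following:
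\begin{enumerate}
\item[(a)] the drag is corotational;
\item[(b)] the drag is general, $\partial\Omega$ is smooth, $u^0\in\mathcal C$, and $\hpsi^0\in L^m_M(\Omega\times D)$ for some $m>1+\frac d{\theta+1}$;
\item[(c)] the drag is general, $\alpha>\frac12$, and $2\lambda\gamma bR\,c_\alpha<\nu$.
\end{enumerate}
Then \eqref{eq:sys} has a Leray--Hopf solution on $(0,T)$. In cases (a) and (c), \eqref{eq:EI} holds for all $t\in[0,T]$.
\end{theorem}

Cases (a) and (b) involve no smallness condition, and (c) does not restrict the size of $u^0$. The nonnegative initial densities of \cite{FSW} lie in $L^\infty(\Omega;H^1_M(D))\subset L^{m_*}_M$, so they are admissible in (b) as well as in (a). We prove the theorem by discretizing in time, deriving uniform estimates and passing to the limit. Constants do not depend on $n$, which is taken large.

\subsection{Time discretization}

Choose bounded linear maps $\Pi_n:\HH\to\VV\cap W^{1,\infty}$ that converge strongly to the identity in $\HH$ and in $\VV$, with $\|\Pi_nw\|\le2\|w\|$ and $\|\nabla\Pi_nw\|\le(1+\frac1n)\|\nabla w\|$. In case (b) take $\Pi_n=e^{-A/n}$. Otherwise take $\Pi_nw=\sum_{l\le n}(w,e_l)\tilde e_{l,n}$, where the $e_l$ are the Stokes eigenfunctions and $\tilde e_{l,n}\in\mathcal D$ is sufficiently close to $e_l$ in $\VV$.

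Start from $u_n(0)=u^0$ and $\bar f_0=\hpsi^0_n:=\min\{\hpsi^0,n\}$. For $j=0,\dots,n-1$, put
\[
v_0=0,\qquad v_j=\Pi_n\Big(\frac1h\int_{t_{j-2}}^{t_{j-1}}u_n\dd t\Big)\quad(j\ge1),
\]
and find $f_j\in H^1_M(\Omega\times D)$ such that
\begin{equation}\label{eq:scheme}
\ip{f_j-\bar f_j}\zeta+h^\alpha a(v_j;f_j,\zeta)=0\qquad\forall\,\zeta\in H^1_M(\Omega\times D).
\end{equation}
Set $\hpsi_j=(\K_hf)_j$, and continue $u_n$ to $(t_{j-1},t_j]$ by solving the linear problem
\[
\partial_tu_n+(v_j\cdot\nabla)u_n-\nu\Delta u_n+\nabla\mathsf p=\gamma\dv S(\hpsi_j),\qquad u_n(t)\in\VV .
\]
Since $U'\in L^2_M(D)$, we have $S(\hpsi_j)\in L^2(\Omega)$. This problem therefore has a unique solution in $C(\HH)\cap L^2(\VV)$. The step functions with values $v_j,f_j,\hpsi_j$ are denoted by $v_n,f_n,\hpsi_n$. Then
\begin{gather}
\tfrac12\|u_n(t)\|^2+\nu\|\nabla u_n\|_t^2=\tfrac12\|u^0\|^2-\gamma\int_0^t(S(\hpsi_n),\nabla u_n)\dd s,\label{eq:en}\\
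\|\nabla v_n\|_{t_N}\le(1+\tfrac1n)\|\nabla u_n\|_{t_{N-1}}.\label{eq:v}
\end{gather}

\begin{lemma}\label{lem:scheme}
Problem \eqref{eq:scheme} has a unique solution, with $f_j\ge0$ and $\rho(f_j)\le R$. Let $\Phi\in C^1([0,\infty))$ be convex with bounded, piecewise continuous $\Phi''$. Put $H_j=\ip{\Phi(f_j)}1$ and $H^0=\ip{\Phi(\hpsi_n^0)}1$. Then
\begin{equation}\label{eq:convex}
H_j-\bar H_j+h^\alpha\ip{\Phi''(f_j)}{\eps|\nabla_xf_j|^2+\tfrac1{2\lambda}|\nabla_qf_j|^2}
\le h^\alpha\ip{\kappa(v_j)q\cdot\nabla_qf_j}{f_j\Phi''(f_j)}.
\end{equation}
\end{lemma}

\begin{proof}
The field $v_j$ is Lipschitz, so G\aa rding's inequality holds and the Fredholm alternative applies. Let $f$ solve \eqref{eq:scheme} with any $\bar f\in L^2_M$ in place of $\bar f_j$, and take $\zeta=\min\{f_+,\eta\}/\eta$. The diffusion terms are nonnegative. The drift terms are bounded by a multiple of $\ip{\one_{\{0<f<\eta\}}}{|\nabla_{x,q}f|}$, which tends to $0$ as $\eta\to0$. Hence $\ip{f_+}1\le\ip{\bar f_+}1$. Applied to $\pm f$, this gives uniqueness, hence existence, and by induction $f_j\ge0$. Taking $\zeta=(\rho(f_j)-R)_+$ gives $\rho(f_j)\le R$, again by induction.

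For \eqref{eq:convex} take $\zeta=\Phi'(f_j)$. The transport term vanishes because $v_j\in\VV$. Convexity and Jensen's inequality give $\ip{f_j-\bar f_j}{\Phi'(f_j)}\ge H_j-\ip{\Phi(\bar f_j)}1\ge H_j-\bar H_j$.
\end{proof}

\subsection{Energy estimates}

Fix $0<\beta<\min\{\alpha,1-\alpha\}$ in cases (a) and (b), and $\beta=1-\alpha$ in case (c). In all cases $\beta<\alpha$. Put
\[
\omega_j=h^{\alpha+\beta}\sg_j^{\alpha+\beta}\asymp h\,t_j^{\alpha+\beta-1},\qquad X_N=\sum_{j\le N}\omega_jI_q(f_j).
\]
In case (c), $\omega_j=h$. For $K=0$ or $K\ge1$, let $I^K_x$ and $I^K_q$ be the Fisher informations with integration restricted to $\{f>K\}$, and let
\[
P_j^K=\big(\kappa(v_j),S((f_j-K)_+)\big),\qquad m_j^K=\rho(f_j\one_{\{f_j>K\}})\le R .
\]
Since $S$ is symmetric, $P_j^K=0$ in case (a). In all cases \eqref{eq:S} gives
\begin{equation}\label{eq:P}
|P_j^K|\le\sqrt b\,\|(m_j^K)^{1/2}\nabla v_j\|\,I^K_q(f_j)^{1/2},\qquad
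\|S((f_j-K)_+)\|^2\le bR\,I^K_q(f_j).
\end{equation}
The next estimate does not require finite initial entropy. The levels $K\ge1$ will be needed only for \eqref{eq:EI}.

\begin{lemma}\label{lem:ent}
There are $r>1$ and $C$, independent of $K$ and of $N<n$, such that
\begin{gather}
\sum_{j\le N}h\,t_j^{\beta-1}\ip{f_j^r}1\le C(1+X_N)^{1/2},\label{eq:Lr}\\
\sum_{j\le N}\omega_j\big(\eps I^K_x(f_j)+\tfrac1{2\lambda}I^K_q(f_j)-P_j^K\big)
\le Ch^\beta\log n+C(1+K)^{1-r}(1+X_N)^{1/2}.\label{eq:ent}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,\frac12]$ with $\alpha\vartheta/(1-\vartheta)<\beta$, and take $r$ from Lemma~\ref{lem:M}(ii). By H\"older's inequality, the left-hand side of \eqref{eq:Lr} is at most
\[
C\sum_{j\le N}h\,t_j^{\beta-1}(1+I_q(f_j))^\vartheta
\le C(1+X_N)^\vartheta\Big(\sum_{j\le N}h\,t_j^{\beta-1-\alpha\vartheta/(1-\vartheta)}\Big)^{1-\vartheta}.
\]
The last sum is bounded, which proves \eqref{eq:Lr}.

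Let $\Phi_0(s)=s\log s-s+1$, and for $K\ge1$ let $\Phi_K(s)=K\Phi_0(s/K)\one_{\{s>K\}}$. Then $\Phi_K\ge0$ and $\Phi_K''(s)=\one_{\{s>K\}}/s$. Apply \eqref{eq:convex} to $\Phi_K$. (For $K=0$, use $\Phi_0(\cdot+\eta)$ and let $\eta\to0$.) With $E_j=(\K_hH)_j\ge0$, the first identity in \eqref{eq:id} gives
\[
h^\alpha\sg_j\big(\eps I^K_x(f_j)+\tfrac1{2\lambda}I^K_q(f_j)-P_j^K\big)\le E_{j-1}-E_j .
\]
Multiply by $w_j=h^\beta\sg_j^{\alpha+\beta}/\sg_j$, which satisfies $w_0=h^\beta$ and
\[
0\le w_{j+1}-w_j=\frac{\beta w_j}{j+\alpha}\le Ch^\beta(j+1)^{\beta-1}.
\]
After summation by parts, the left-hand side of \eqref{eq:ent} is at most
\[
h^\beta H^0+Ch^\beta\sum_{l\le N}\sg_lH_l\sum_{j\ge l}(j+1)^{\beta-1}\sk_{j-l}
\le h^\beta H^0+C\sum_{l\le N}h\,t_l^{\beta-1}H_l .
\]
Here we used that the inner sum is $O((l+1)^{\beta-\alpha})$, because $\beta<\alpha$. Finally, $H^0\le C\log n$, $\Phi_0(s)\le C(1+s^r)$, and $\Phi_K(s)\le CK^{1-r}s^r$ for $K\ge1$. Thus \eqref{eq:ent} follows from \eqref{eq:Lr}.
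\end{proof}

In case (b) we must treat small times separately, since $g$ is unbounded there.

\begin{lemma}\label{lem:layer}
In case (b) there is $t_*\in(0,T]$, independent of $n$, such that for $t_N\le t_*$
\[
\sup_{t\le t_N}\|u_n(t)\|_{L^\infty}+\max_{j\le N}\|S(f_j)\|+\sum_{j\le N}h^\alpha\sg_j|P_j^0|\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the density.} Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=(1+\min\{s,L\})^{m-2}$, where $L=\infty$ if $m\le2$ and $1\le L<\infty$ otherwise. Put
\[
\Psi(s)=\int_0^s\sqrt{\Phi''},\qquad\Lambda(s)=\int_0^s\sigma\Phi''(\sigma)\dd\sigma,\qquad z_j=\Psi(f_j).
\]
Uniformly in $L$ we have
\begin{equation}\label{eq:Phi}
s^2\Phi''(s)\asymp\Psi(s)^2\asymp\Phi(s)\le C(1+s)^m,\qquad 1\le C\sqrt{\Phi''(s)}\,(1+\Psi(s)).
\end{equation}
The dissipation in \eqref{eq:convex} is $\eps\|\nabla_xz_j\|_{L^2_M}^2+\frac1{2\lambda}\|\nabla_qz_j\|_{L^2_M}^2$. The drag term is $(\nabla v_j,S(\Lambda(f_j)))$, and $|\nabla\Lambda(f_j)|\le Cz_j|\nabla z_j|$ for both $\nabla=\nabla_x$ and $\nabla=\nabla_q$.

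Suppose that $w^0\in\mathcal D$ and $\|v_j-w^0\|_{L^\infty}\le\eta$. We estimate the part containing $w^0$ by \eqref{eq:S}. In the part containing $v_j-w^0$ we integrate by parts in $x$ and use \eqref{eq:hardy}. This gives
\begin{align*}
|(\nabla v_j,S(\Lambda(f_j)))|
&\le C\|\nabla w^0\|_{L^\infty}\ip{z_j}{|\nabla_qz_j|}+C\eta\ip{(1+U')z_j}{|\nabla_xz_j|}\\
&\le C\|\nabla w^0\|_{L^\infty}\|z_j\|_{L^2_M}\|\nabla_qz_j\|_{L^2_M}+C\eta\|z_j\|_{H^1_M}^2,
\end{align*}
where $C$ does not depend on $w^0$, $\eta$ or $L$. Fix $\eta$ so that $C\eta\le\min\{\eps/2,1/(8\lambda)\}$, and then fix $w^0\in\mathcal D$ with $\|u^0-w^0\|_{L^\infty}\le\eta/2$. Assume that
\begin{equation}\label{eq:boot}
\|v_j-w^0\|_{L^\infty}\le\eta\qquad\text{for }1\le j\le N .
\end{equation}
Since $v_0=0$, we obtain for all $0\le j\le N$
\begin{equation}\label{eq:Hj}
H_j-\bar H_j+c\,h^\alpha\|z_j\|_{H^1_M}^2\le Ch^\alpha H_j .
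\end{equation}
By the second identity in \eqref{eq:id},
\[
H_j\le H^0+Ch^\alpha\frac{\sg_j^{2\alpha}}{\sg_j}\max_{l\le j}H_l\le H^0+Ct_j^\alpha\max_{l\le j}H_l .
\]
Hence $\max_{j\le N}H_j\le2H^0\le C$ if $t_N\le t_*$ and $t_*$ is small, independently of $L$ and $n$. Multiplying \eqref{eq:Hj} by $\sg_j$ and summing gives $\sum_{j\le N}h^\alpha\sg_j\|z_j\|^2_{H^1_M}\le C$. Moreover, by \eqref{eq:Phi} and \eqref{eq:hardy},
\[
|P_j^0|=|(v_j,\dv S(f_j))|\le C\ip{(1+U')(1+z_j)}{|\nabla_xz_j|}\le C(1+\|z_j\|^2_{H^1_M}).
\]
This bounds the sum in the lemma. Letting $L\to\infty$ if $m>2$, we also get $\ip{f_j^m}1\le C$. By Lemma~\ref{lem:M}(iii), $S(f_j)$ and its averages $S(\hpsi_j)$ are bounded in $L^p(\Omega)$ for $j\le N$, where $p>d$.

\emph{Step 2: the velocity.} On $[0,t_N]$,
\[
u_n(t)=e^{-\nu tA}u^0+\int_0^te^{-\nu(t-s)A}\mathbb P\dv\big(\gamma S(\hpsi_n)-u_n\otimes v_n\big)\dd s .
\]
By \eqref{eq:stokes} and Picard iteration, this linear equation has a solution in $C([0,t_N];\mathcal C)$. It equals $u_n$, by uniqueness in $C([0,t_N];\HH)$. Under \eqref{eq:boot}, the quantity $Y=\sup_{t\le t_N}\|u_n(t)-u^0\|_{L^\infty}$ therefore satisfies
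\[
Y\le\sup_{t\le t_*}\|e^{-\nu tA}u^0-u^0\|_{L^\infty}+Ct_*^{(1-d/p)/2}(1+Y).
\]
Let $C_A$ bound the norm of $e^{-tA}$ on $\mathcal C$ for $t\le1$. Decreasing $t_*$, independently of $n$ and $N$, we get $Y\le\eta/(4C_A)$. For large $n$ it follows that
\[
\|v_{N+1}-w^0\|_{L^\infty}\le C_AY+\|e^{-A/n}u^0-u^0\|_{L^\infty}+\eta/2\le\eta .
\]
Since \eqref{eq:boot} is empty for $N=0$, it holds by induction whenever $t_N\le t_*$.
\end{proof}

\begin{lemma}\label{lem:unif}
In each of the cases (a), (b) and (c),
\[
\sup_{t\le T}\|u_n(t)\|+\|\nabla u_n\|_T+\|\Sigma(\hpsi_n)\|_T+\sum_{j<n}\omega_jI(f_j)\le C .
\]
\end{lemma}

\begin{proof}
It suffices to bound $\sum_{j<n}\omega_jI(f_j)$. Lemmas~\ref{lem:M}(i) and \ref{lem:K} then bound $\Sigma(\hpsi_n)=\K_h\Sigma(f_n)$ and $S(\hpsi_n)$ in $L^2$, and \eqref{eq:en} bounds $u_n$. We use \eqref{eq:ent} with $K=0$. In case (a) it gives the result at once, because $P_j^0=0$.

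In case (c), \eqref{eq:ent} and \eqref{eq:P} give $X_{n-1}^{1/2}\le2\lambda\sqrt{bR}\,\|\nabla v_n\|_T+C$. By Lemmas~\ref{lem:K}(ii) and \ref{lem:M}(i) and by \eqref{eq:v},
\[
\|S(\hpsi_n)\|_T\le c_\alpha\sqrt{bR}\,X_{n-1}^{1/2}\le2\lambda bRc_\alpha(1+\tfrac1n)\|\nabla u_n\|_T+C .
\]
Since $2\lambda\gamma bRc_\alpha<\nu$, \eqref{eq:en} bounds $\|\nabla u_n\|_T$ for large $n$. This bounds $X_{n-1}$, and \eqref{eq:ent} bounds the part containing $I_x$.

In case (b), let $Y_N=\|\nabla u_n\|_{t_N}^2$. For $t_j\le t_*$ we bound $P_j^0$ by Lemma~\ref{lem:layer}, noting that $\omega_j\le Ch^\alpha\sg_j$. For $t_j>t_*$ we have $\omega_j\asymp h$, and we use \eqref{eq:P} and Young's inequality. Thus \eqref{eq:ent} and \eqref{eq:v} give
\begin{equation}\label{eq:XY}
\sum_{j\le N}\omega_jI(f_j)\le C(1+Y_N).
\end{equation}
Put $s_l=\|S(f_l)\|^2\one_{\{t_l>t_*\}}$, so that $\sum_{l\le N}hs_l\le C(1+Y_N)$. For $t_l>t_*$ we have $\sg_l\le Ch^{1-\alpha}$. Jensen's inequality and Lemma~\ref{lem:layer} therefore give
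\[
\|S(\hpsi_j)\|^2\le C+Ch^{1-\alpha}\sum_{l\le j}\sk_{j-l}s_l .
\]
We sum over $j\le N$, use that summation commutes with convolution, and insert the result in \eqref{eq:en}. This yields the Volterra inequality
\[
Y_N\le C+Ch^{1-\alpha}\sum_{l\le N}\sk_{N-l}Y_l .
\]
For $L>0$ we have
\[
h^{1-\alpha}\sum_{j\ge0}\sk_je^{-Ljh}=\Big(\frac h{1-e^{-Lh}}\Big)^{1-\alpha}\le(h+1/L)^{1-\alpha}.
\]
With $L$ fixed and large, and $h$ small, we conclude that $\max_Ne^{-Lt_N}Y_N\le C$. Now \eqref{eq:XY} completes the proof.
\end{proof}

\subsection{Convergence of subsequences}

Let $g_n$ be the step function with values $h^{\alpha-1}\sg_j$. Then $g_n\le Cg$, and $g_n\to g$ locally uniformly on $(0,T]$. Only weak convergence of the density will be needed.

\begin{lemma}\label{lem:conv}
There is a pair $(u,f)$ satisfying (i) and (ii) of Definition~\ref{def} such that, along a subsequence:
\begin{enumerate}
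\item[(i)] $u_n$ and $v_n$ converge to $u$ strongly in $L^2(0,T;\HH)$ and weakly in $L^2(0,T;\VV)$, and $u_n(t)\rightharpoonup u(t)$ in $\HH$ for every $t$;
\item[(ii)] $g_nf_n\rightharpoonup gf$ and $g_n\nabla_{x,q}f_n\rightharpoonup g\nabla_{x,q}f$ in $L^1(0,T;L^1_M)$;
\item[(iii)] $\ip{\hpsi_n}\zeta\to\ip\hpsi\zeta$ in distributions on $(0,T)$ for every bounded $\zeta$, and $S(\hpsi_n)\rightharpoonup S(\hpsi)$ in $L^2((0,T)\times\Omega)$, where $\hpsi=\K f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unif}, $\partial_tu_n$ is bounded in $L^{4/3}(0,T;\VV')$. The Aubin--Lions lemma gives (i) for $u_n$. Write $v_n=\mathcal T_nu_n$. The linear maps $\mathcal T_n$ converge strongly to the identity in $L^2(0,T;\HH)$ and in $L^2(0,T;\VV)$, which gives (i) for $v_n$.

By \eqref{eq:Lr}, $f_n$ is bounded in $L^r(0,T;L^r_M)$. Let $f$ be a weak limit. Then $f\ge0$ and $\rho(f)\le R$. By H\"older's inequality, $\nabla_{x,q}f_n$ is bounded in $L^{2r/(r+1)}_M$ on $(t',T)\times\Omega\times D$ for each $t'>0$, so it converges weakly there. The Fisher information is convex and lower semicontinuous, so its bound passes to $f$. The contribution of $(0,t')$ is uniformly small by \eqref{eq:near0}. This proves (ii). By \eqref{eq:S}, also $g_nS(f_n)\rightharpoonup gS(f)$ in $L^1$.

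For $\chi\in C([0,T])$ and a step function $y$ we have $\int\chi\,\K_hy\dd t=\int\chi_n\,g_ny\dd s$, where
\[
\chi_n(s)=\sum_{j\ge l}h^{-\alpha}\sk_{j-l}\int_{t_{j-1}}^{t_j}\chi\dd t\qquad\text{for }s\in(t_{l-1},t_l].
\]
The step function with values $h^{-\alpha}\sk_j$ converges to $k$ in $L^1$. Hence $\chi_n(s)\to\int_s^Tk(t-s)\chi(t)\dd t$ uniformly. Together with (ii) and the $L^2$ bound on $S(\hpsi_n)$, this proves (iii). Finally, for each $L$, the function $\rho(\min\{U',L\}\hpsi_n)$ converges weakly in $L^2$ and is dominated by $\Sigma(\hpsi_n)$. Monotone convergence gives $\Sigma(\hpsi)\in L^2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Equation \eqref{eq:NS} follows from Lemma~\ref{lem:conv}. By \eqref{eq:scheme} and \eqref{eq:id},
\[
\ip{\hpsi_j}\zeta+\int_0^{t_j}g_n\,a(v_n;f_n,\zeta)\dd s=\ip{\hpsi_n^0}\zeta .
\]
The diffusion terms converge by Lemma~\ref{lem:conv}(ii). We write the drag term as in \eqref{eq:parts}. On $(t',T)$, it and the transport term then pair $v_n$, which converges strongly in $L^2$, with functions that converge weakly in $L^2$. The interval $(0,t')$ is controlled by \eqref{eq:near0}. This proves \eqref{eq:FP}.

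It remains to prove \eqref{eq:EI}. In case (b), $u$ is bounded on $(0,t_*)\times\Omega$. Hence $\partial_tu\in L^2(0,t_*;\VV')$, and \eqref{eq:EI} holds with equality on $[0,t_*]$.

In cases (a) and (c), fix $t\in(0,T]$ and pass to a subsequence with $\|\nabla(u_n-u)\|_t\to\mu$. Then $\|\nabla u_n\|_t^2\to\|\nabla u\|_t^2+\mu^2$. By \eqref{eq:en}, it suffices to prove that
\begin{equation}\label{eq:defect}
\limsup_{n\to\infty}\gamma\Big|\int_0^t(S(\hpsi_n),\nabla(u_n-u))\dd s\Big|\le\nu\mu^2 .
\end{equation}
For $K\ge1$ split $S(\hpsi_n)=\K_hS(\min\{f_n,K\})+\K_hS((f_n-K)_+)$. Since $U'\in L^2_M$, we have $\|\nabla_xS(\min\{f_j,K\})\|^2\le CK\,I_x(f_j)$. By Lemma~\ref{lem:K}, the divergence of the first part is bounded in $L^2$. As $u_n\to u$ in $L^2$, this part does not contribute to \eqref{eq:defect}.

For the second part, let $t\in(t_{N-1},t_N]$ and $X^K=\sum_{j\le N}\omega_jI_q^K(f_j)$. In case (a), \eqref{eq:ent} gives $\limsup_nX^K\le CK^{1-r}$. Then \eqref{eq:defect} follows from \eqref{eq:P} and Lemma~\ref{lem:K}(i) on letting $K\to\infty$.

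In case (c), write $v_n=\mathcal T_n(u_n-u)+\mathcal T_nu$. The bound \eqref{eq:v} holds with any field in place of $u_n$, so
\[
\limsup_n\|(m_n^K)^{1/2}\nabla v_n\|_{t_N}\le\sqrt R\,\mu+\sup_n\|(m_n^K)^{1/2}\nabla u\|_T .
\]
The last term tends to $0$ as $K\to\infty$, because $m_n^K\le R$ and $\|m_n^K\|_{L^1}\le CK^{1-r}$ by \eqref{eq:Lr}. Thus \eqref{eq:ent} and \eqref{eq:P} give $\limsup_n(X^K)^{1/2}\le2\lambda\sqrt{bR}\,\mu+o(1)$ as $K\to\infty$. By \eqref{eq:P} and Lemma~\ref{lem:K}(ii), the left-hand side of \eqref{eq:defect} is at most $2\lambda\gamma bRc_\alpha\mu^2\le\nu\mu^2$.
\end{proof}

\section{Nonexistence of weak solutions}\label{sec:non}

We now show that in Theorem~\ref{thm:ex}(b) the velocity cannot be taken to be merely of finite energy, even if $\psi^0=M$ and the coupling $\gamma$ is arbitrarily weak. Let $\HH^s$ be the closure of $\mathcal D$ in $H^s(\Omega)$, so that $\HH^0=\HH$.

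\begin{theorem}\label{thm:non}
Let Assumption~\ref{ass} hold with $d=3$, general drag and $\alpha\le\frac12$. Fix $\psi^0$ with $\int_D\psi^0\dd q\equiv1$. Let $s=0$ or $0<s<\min\{\frac12,1-2\alpha\}$. Then the set of $u^0\in\HH^s$ for which \eqref{eq:sys} has a Leray--Hopf solution on some interval $(0,T)$ is meagre in $\HH^s$. In particular, for a dense set of $u^0\in\HH^s$ there is no such solution.
\end{theorem}

A velocity of size $N$ and frequency $N$ stretches the dumbbells at rate $N^2$ for a time of order $N^{-2}$. Because $g$ is singular, this short episode leaves a lasting stress of order $N^{2-2\alpha}$. To make this precise we construct a test function for the adjoint operator
\[
\mathcal L_v\zeta=\eps\Delta_x\zeta+v\cdot\nabla_x\zeta+(\nabla v\,q)\cdot\nabla_q\zeta+\tfrac1{2\lambda}(\Delta_q\zeta-U'q\cdot\nabla_q\zeta).
\]
We use the Arnold--Beltrami--Childress field
\[
W(y)=(\sin y_3+\cos y_2,\ \sin y_1+\cos y_3,\ \sin y_2+\cos y_1),
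\]
which satisfies $\dv W=0$, $\curl W=W$ and $\Delta W=-W$.

\begin{lemma}\label{lem:test}
There are $\eta,c_0,C>0$ with the following property. For all large $N$, with $W_N(x)=\eta NW(Nx)$, there is a smooth function $\zeta_N$ on $\R^3\times\overline D$ such that
\[
\mathcal L_{W_N}\zeta_N\ge c_0N^2-CU',\qquad|\zeta_N|\le C\log N,\qquad|\nabla_x\zeta_N|\le CN,\qquad|q||\nabla_q\zeta_N|\le C .
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$, $\ell=1/(\eta N)$, $\varsigma=\ell^2+|q|^2$ and $Z_0=\frac12\log\varsigma$. Put $\mathcal B=W(y)\cdot\nabla_y+(\nabla W(y)q)\cdot\nabla_q$, and let $[\,\cdot\,]$ denote the mean over $y\in(\R/2\pi\mathbb Z)^3$. Define
\[
Z_1=\eps^{-1}\mathcal BZ_0,\qquad Z_2=(-\eps\Delta_y)^{-1}(\mathcal BZ_1-[\mathcal BZ_1]),\qquad
\zeta_N=(Z_0+\eta Z_1+\eta^2Z_2)|_{y=Nx}.
\]
The functions $Z_1$ and $Z_2$ are trigonometric polynomials in $y$. Their coefficients are smooth and homogeneous of degree $0$ in $(\ell,q)\ne0$. Hence $|\nabla_y^i\nabla_q^jZ_l|\le C_{ij}\varsigma^{-j/2}$ for $l=1,2$, uniformly in $\ell$. The three bounds on $\zeta_N$ follow.

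In the variable $y=Nx$, the first three terms of $\mathcal L_{W_N}$ equal $N^2(\eps\Delta_y+\eta\mathcal B)$. Since $\eps\Delta_yZ_1=-\mathcal BZ_0$,
\[
(\eps\Delta_y+\eta\mathcal B)(Z_0+\eta Z_1+\eta^2Z_2)=\eta^2[\mathcal BZ_1]+\eta^3\mathcal BZ_2,\qquad|\mathcal BZ_2|\le C .
\]
The diagonal entries of $\nabla W$ vanish. The other six are mutually orthogonal and have mean square $\frac12$. Also $[W\cdot\nabla_yZ_1]=0$. Therefore
\[
[\mathcal BZ_1]=\frac1{2\eps}\sum_{l=1}^3(|q|^2-q_l^2)\partial_{q_l}^2Z_0
=\frac1\eps\Big(\frac{|q|^2}\varsigma-\frac{|q|^4-\sum_lq_l^4}{\varsigma^2}\Big)\ge\frac{|q|^2}{3\eps\varsigma},
\]
where we used $\sum_lq_l^4\ge|q|^4/3$ and $|q|^2\le\varsigma$. Furthermore,
\[
\Delta_qZ_0\ge\frac1\varsigma=\eta^2N^2\frac{\ell^2}\varsigma,\qquad
|\Delta_q(\eta Z_1+\eta^2Z_2)|\le\frac{C\eta}{\ell^2}=C\eta^3N^2 .
\]
Adding these estimates gives
\[
\mathcal L_{W_N}\zeta_N\ge\big(\min\{\tfrac1{3\eps},\tfrac1{2\lambda}\}-C\eta\big)\eta^2N^2-CU',
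\]
with $C$ independent of $\eta$. It remains to fix $\eta$ small.
\end{proof}

For a weak solution, put $G_t(x)=\int_0^tg\,\Sigma(f)\dd t'$.

\begin{lemma}\label{lem:rate}
Under the hypotheses of Theorem~\ref{thm:non}, every weak solution satisfies $\rho(f)=1$ a.e.\ and
\begin{equation}\label{eq:G}
\|G_t\|\le C(\alpha)\,t^{\alpha-1/2}\|\Sigma(\hpsi)\|_{2t}\qquad(2t\le T).
\end{equation}
Moreover, for all sufficiently large integers $B$,
\begin{equation}\label{eq:rate}
\|\Sigma(\hpsi)\|_t\le Bt^\vartheta\quad\text{for }t\le1/B,
\end{equation}
where $\vartheta=\frac12-\alpha$ if $\alpha<\frac12$, and $\vartheta=1/B$ if $\alpha=\frac12$.
\end{lemma}

\begin{proof}
Taking $\zeta=1$ in \eqref{eq:FP} gives $\K\ip f1=|\Omega|$. Since $\rho(f)\le R=1$, this forces $\rho(f)=1$. Next, $\Sigma(\hpsi)=k*(g\Sigma(f))$ with $\Sigma(f)\ge0$, and $k$ decreases. Hence $\Sigma(\hpsi)\ge k(2t)G_t$ on $(t,2t)$, which gives \eqref{eq:G}.

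If $\alpha<\frac12$, Young's convolution inequality, applied for each $x$, gives for $t\le T/2$
\[
\|\Sigma(\hpsi)\|_t\le\|k\|_{L^2(0,t)}\|G_{T/2}\|\le Ct^{1/2-\alpha}.
\]
If $\alpha=\frac12$, Definition~\ref{def}(ii) and Lemmas~\ref{lem:M}(i) and \ref{lem:K}(i) give $\|\Sigma(\hpsi)\|_t\le Ct^{(1/2-\beta)/2}$ with $\beta<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
For $B\in\mathbb N$, let $\mathcal E_B$ be the set of $u^0\in\HH^s$ that admit a weak solution on $(0,1/B)$ satisfying both \eqref{eq:EI} and \eqref{eq:rate} on that interval. By Lemma~\ref{lem:rate}, it suffices to show that each $\mathcal E_B$ is nowhere dense. Suppose not. Then the interior of the closure of $\mathcal E_B$ contains some $u^*\in\mathcal D$.

\emph{Step 1: the data.} Choose $\sigma$ with $s<\sigma<\min\{\frac12,2\vartheta\}$, and put $r=N^{-2(1+\sigma)/3}$. Then $Nr/\log N\to\infty$. Fix $x_0\in\Omega$ and let $\mathbb B$ be the ball with center $x_0$ and radius $r$. Let $\chi_1\in C_c^\infty(\R^3)$ equal $1$ on the unit ball, and put
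\[
w_N=\curl\Big(\eta\,\chi_1\Big(\frac{x-x_0}r\Big)W(Nx)\Big).
\]
For large $N$ we have $w_N\in\mathcal D$, $w_N=W_N$ on $\mathbb B$, and
\[
\|\nabla^jw_N\|_{L^\infty}\le CN^{1+j},\qquad\|\nabla^jw_N\|\le CN^{j-\sigma}\qquad(j=0,1,2).
\]
Thus $w_N\to0$ in $H^s$, and $u^\sharp=u^*+w_N$ lies in the closure of $\mathcal E_B$ for large $N$. Choose $u^0\in\mathcal E_B$ with $\|u^0-u^\sharp\|\le N^{-2}$, and let $(u,f)$ be a corresponding solution. Put $T_N=\mu N^{-2}$, where $\mu\in(0,1)$ will be fixed below. Constants are independent of $N$ and, unless indicated, of $\mu$.

\emph{Step 2: the velocity stays close to $u^\sharp$.} Let $e=u-u^\sharp$. Combining \eqref{eq:EI} with \eqref{eq:NS} for $w=u^\sharp$ gives
\[
\tfrac12\|e(t)\|^2+\nu\|\nabla e\|_t^2\le\tfrac12\|e(0)\|^2
+\int_0^t\big[(\nu\Delta u^\sharp-(u^\sharp\cdot\nabla)u^\sharp-(e\cdot\nabla)u^\sharp,e)-\gamma(S(\hpsi),\nabla e)\big]\dd t'.
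\]
Here $\|\nabla u^\sharp\|_{L^\infty}\le CN^2$ and $\|\nu\Delta u^\sharp-(u^\sharp\cdot\nabla)u^\sharp\|\le CN^{2-\sigma}$. Since $\dv e=0$, we also have $|(S(\hpsi),\nabla e)|\le b\|\Sigma(\hpsi)\|\|\nabla e\|$. Young's inequality, Gronwall's lemma and \eqref{eq:rate} give
\[
\sup_{t\le T_N}\|e(t)\|^2+\|\nabla e\|_{T_N}^2\le C\big(N^{-4}+T_N^2N^{4-2\sigma}+T_N^{2\vartheta}\big)\le C\mu^2N^{-2\sigma}.
\]
The last inequality holds for $N$ large, depending on $\mu$, because $\sigma<2\vartheta$. The cylinder $Q=(T_N/2,T_N)\times\mathbb B$ has measure $|Q|\asymp\mu N^{-4-2\sigma}$, and $u-W_N=u^*+e$ on $Q$. By the Cauchy--Schwarz inequality, for large $N$,
\begin{equation}\label{eq:close}
\frac1{|Q|}\int_Q\big(N|u-W_N|+|\nabla(u-W_N)|\big)\le C\mu^{1/2}N^2 .
\end{equation}

\emph{Step 3: the stress is too large.} Let $\chi(x)=\chi_0((x-x_0)/r)$, where $\chi_0\not\equiv0$ is smooth, is supported in the open unit ball and takes values in $[0,1]$. Put $\zeta=\chi\zeta_N$. Integration by parts, justified as for \eqref{eq:S}, gives $a(u;f,\zeta)=-\ip f{\mathcal L_u\zeta}$. We subtract \eqref{eq:FP} at two times approaching $T_N/2$ and $T_N$. Since $\rho(\hpsi)=1$, we obtain
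\[
\int_{T_N/2}^{T_N}g\,\ip f{\mathcal L_u\zeta}\dd t\le Cr^3\log N .
\]
On the other hand, by Lemma~\ref{lem:test},
\[
\mathcal L_u\zeta\ge c_0N^2\chi-C\one_{\mathbb B}\Big(U'+\frac{N\log N}r+N|u-W_N|+|\nabla(u-W_N)|\Big).
\]
We now use $\rho(f)=1$, the bound \eqref{eq:close}, and $g\asymp T_N^{\alpha-1}$ on $(T_N/2,T_N)$. This gives, for some $c>0$,
\[
C\int_{\mathbb B}G_{T_N}\dd x\ge T_N^\alpha r^3N^2\Big(c-C\mu^{1/2}-\frac{C\log N}{Nr}-\frac{C\log N}{\mu^\alpha N^{2-2\alpha}}\Big).
\]
Fix $\mu$ small. For large $N$ the bracket is at least $c/2$, and hence
\[
\|G_{T_N}\|\ge c'\,T_N^\alpha r^{3/2}N^2=c'\,T_N^\alpha N^{1-\sigma}
\]
with $c'>0$. However, \eqref{eq:G} and \eqref{eq:rate} give
\[
\|G_{T_N}\|\le CT_N^{\alpha-1/2+\vartheta}=C_\mu T_N^\alpha N^{1-2\vartheta}.
\]
Since $\sigma<2\vartheta$, these bounds are incompatible as $N\to\infty$. Thus $\mathcal E_B$ is nowhere dense. The last assertion of the theorem follows from Baire's theorem.
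\end{proof}

\begin{remark}
For $\alpha<\frac12$, the proof uses no quantitative bound on the Fisher information. The obstruction comes from positivity, the bound on the marginal, the energy inequality and the square integrability of the stress. For $\alpha=\frac12$ it also uses the weighted bound in Definition~\ref{def}(ii).
\end{remark}

\section*{Conclusions and outlook}

With corotational drag, system \eqref{eq:sys} has global weak solutions for every $\alpha\in(0,1)$, every finite-energy velocity and every nonnegative density with bounded marginal. With general drag it has them for every $\alpha\in(0,1)$ and the large data of Theorem~\ref{thm:ex}(b). For general drag, $d=3$, unit marginal and sufficiently small $\gamma$ (depending on $\alpha$ and the other parameters), Theorems~\ref{thm:ex}(c) and \ref{thm:non} show that every finite-energy velocity admits a Leray--Hopf solution if and only if $\alpha>\frac12$.

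For general drag and velocities that are only of finite energy, two cases remain undecided: $\alpha>\frac12$ without the condition $2\lambda\gamma bRc_\alpha<\nu$, and $\alpha\le\frac12$ in two dimensions. We have not proved \eqref{eq:EI} beyond the initial layer in case (b), and we have not addressed uniqueness.

\end{document}
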